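# Optimal SNR Exponents of the Gaussian MIMO Free-Space Optical Channel with PPM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple lasers and apertures protect a free-space optical link against scintillation. For pulse-position modulation (PPM) over a Gaussian block-fading channel, Letzepis and Guillén i Fàbregas found the SNR exponents when all lasers repeat one symbol and the receiver adds its aperture outputs. We remove both restrictions and determine the optimal exponent over all PPM space-time codes and all receivers. The result covers lognormal, exponential and gamma-gamma scintillation, any numbers of lasers, apertures and blocks, and every feasible rate. The exponent is in closed form for the first two distributions, and is given by finitely many explicit concave programs for the third. Repetition is in general suboptimal, even with equal gain combining. Under lognormal scintillation, with $M$ lasers and $Q$ slots, the outage probability decays faster than every power of the SNR exactly for rates up to $\log_2\binom{M+Q-1}{M}$. Throughout that range, one input distribution, the Pólya urn, is optimal.

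## I. Introduction

A free-space optical (FSO) link carries high data rates without licensed spectrum, but turbulence makes the received irradiance fluctuate. This scintillation is slow on the time scale of a codeword, so reliability is governed by outage. A common remedy is a multiple-input multiple-output (MIMO) link with $M$ lasers and $N$ apertures. Its benefit is measured by the signal-to-noise ratio (SNR) exponent.

Letzepis and Guillén i Fàbregas [1, Thm. V.1] computed this exponent for $Q$-ary PPM, Gaussian noise and $B$ independent fading blocks. They assumed repetition of one symbol on all lasers and equal gain combining (EGC) at the receiver. At rate $R=R_c\log_2Q$, with $0<R_c<1$, they obtained

$$d_{\rm rep}=\gamma M\big(1+\lfloor B(1-R_c)\rfloor\big). \tag{1}$$

For lognormal scintillation, $\gamma=N/(8\sigma^2)$ and the exponent is measured against $(\log \mathsf{snr})^2$. Otherwise it is measured against $\log\mathsf{snr}$ and $\gamma=Na/2$, with $a=1$ for exponential and $a=\min(\alpha,\beta)$ for gamma-gamma scintillation. Further distributions were treated in [2].

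Later work supports repetition in other settings. It is diversity-optimal when the input is not confined to a fixed alphabet [3], and it is the best linear code over lognormal fading [4], [5]. The diversity-multiplexing tradeoff, in which the rate grows with the SNR, is studied in [6], [7]. For Rayleigh-faded radio channels with a fixed constellation, the optimal exponent is a MIMO Singleton bound [8], [9]. To our knowledge, the optimal exponent of the optical channel with a fixed PPM alphabet has not been determined.

In this paper we determine it at every rate $0<R<M\log_2Q$. Once the lasers may send different symbols, information can be lost in two ways. A gain may be close to zero, which we call a *fade*. Gains may also nearly satisfy a relation such as $h_1=h_2$ or $h_1=h_2+h_3$, which we call a *tie*. Fades favour independent inputs, while ties favour correlated ones. We show that exchangeable inputs suffice, and that for each of them the most harmful ties are equalities among gains.

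The main tool is an entropy inequality. Its one-dimensional case is an entropy form of Lubell's random-chain argument [10]. Ai, Kuželka and Pelekis [11] used that argument for sampling without replacement, and [12] contains other links between Sperner theory and entropy.

Sections II and III describe the channel and the scintillation. Section IV defines outage and states the entropy inequality. Section V gives the exponents, and Section VI concludes. The proofs are in the appendices.

## II. System Model

Let $M,Q\ge2$ and $N,B\ge1$. (With one laser there is nothing to repeat.) An input is a word $x\in[Q]^M$, where $[Q]=\{1,\dots,Q\}$ and $x_m$ is the slot in which laser $m$ fires. Let $\mathbf E(x)$ be the $M\times Q$ zero-one matrix with ones in the positions $(m,x_m)$. The receiver observes

$$\mathbf Y_b[\ell]=\sqrt{\mathsf{snr}}\;\mathbf H_b\,\mathbf E(x_b[\ell])+\mathbf Z_b[\ell],\qquad b=1,\dots,B,\quad \ell=1,\dots,L. \tag{2}$$

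The noise entries are independent and $\mathcal N(0,1)$. The entries of the $N\times M$ matrices $\mathbf H_b$ are independent copies of a positive random variable $\tilde H$. Channel state information is available at the receiver only (CSIR). As in the CSIR model of [1], all pulses have the same power. Constant factors in $\mathsf{snr}$ do not affect exponents.

A code of rate $R$ maps at least $2^{BLR}$ equiprobable messages to arrays $(x_b[\ell])$. We keep the notation $R_c=R/\log_2Q$, which now ranges over $(0,M)$. Repetition is the case in which every $x_b[\ell]$ is a constant word. EGC is the case in which the receiver keeps only the sum of the rows of $\mathbf Y_b[\ell]$.

## III. Scintillation Distributions

Let $f$ and $F$ be the density and distribution function of $\tilde H$, and put

$$W(t)=\sup_y\Pr(|\tilde H-y|\le t).$$

We consider two classes of distributions.

* **Lognormal type** with parameter $\sigma^2$: $f$ is bounded and $\log F(t)\sim-(\log t)^2/(2\sigma^2)$ as $t\to0$. In this case $W(t)=O(t)$.
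* **Power type** with index $a>0$: $F(t)=t^{a+o(1)}$ as $t\to0$, and for each $0<a'<a$ there is a $C$ with $f(h)\le C\big(1+h^{a'-1}\mathbf 1\{h\le1\}\big)$. In this case $W(t)\le t^{\min(a,1)+o(1)}$.

A lognormal variable with scintillation index $\sigma_I^2$ is of the first type, with $\sigma^2=\log(1+\sigma_I^2)$. An exponential variable is of power type with $a=1$.

The gamma-gamma density is proportional to $h^{(\alpha+\beta)/2-1}\mathrm K_{\alpha-\beta}(2\sqrt{\alpha\beta h})$. It is bounded away from the origin. The small-argument behaviour of the Bessel function [13, §9.6] gives $f(h)=h^{\min(\alpha,\beta)-1+o(1)}$ as $h\to0$, also when $\alpha=\beta$. It is therefore of power type with $a=\min(\alpha,\beta)$.

## IV. Information Theoretic Preliminaries

Let $I_P(\mathbf H)$ be the mutual information, in bits, of one use of (2) with channel matrix $\mathbf H$ and input law $P$ on $[Q]^M$. The outage probability is

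$$P_{\rm out}(\mathsf{snr},R)=\inf_{P_1,\dots,P_B}\Pr\Big(\sum_{b=1}^BI_{P_b}(\mathbf H_b)<BR\Big).$$

The input laws may depend on the SNR. Let $P_e^*(\mathsf{snr},R)$ be the infimum of the average error probability over all lengths $L$, all codes of rate $R$ and all decoders. For either probability $p$, the SNR exponents are

$$d_{(\log\mathsf{snr})^i}=-\lim_{\mathsf{snr}\to\infty}\frac{\log p}{(\log\mathsf{snr})^i},\qquad i=1,2.$$

We write $\mathbb H$ for entropy in bits. The *type* of a word is the vector that counts how often each slot occurs in it. A law $P$ is *exchangeable* if it is invariant under permutations of the lasers. For $X$ with such a law, let $T_s$ be the type of $(X_1,\dots,X_s)$, and set

$$A_j=\mathbb H(X_1,\dots,X_j),\qquad D_s=\mathbb H(X_1,\dots,X_s\mid T_s),\qquad A_0=0.$$

Given its type, an exchangeable word is uniformly distributed. Hence $D_s=\mathbb E\,g_s(X)$, where $g_s(x)$ is the average, over all $s$-subsets $S$ of the lasers, of $\log_2$ of the number of distinct rearrangements of $x_S$. In particular, $D_s$ is linear in $P$, $D_1=0$, $D_2=\Pr(X_1\ne X_2)$ and $\mathbb H(T_s)=A_s-D_s$.

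Call a subspace $V\subseteq\mathbb R^M$ *positive* if it is spanned by nonnegative vectors. Let $j(V)$ be the number of coordinates that do not vanish identically on $V$, and let $k(V)=j(V)-\dim V$. Thus $V$ describes $M-j(V)$ fades and $k(V)$ independent ties.

Let $\pi_Vx$ denote the linear map $v\mapsto v^{\mathsf T}\mathbf E(x)$ on $V$. It is what a noiseless receiver learns about $x$ when the rows of the channel matrix span $V$.

**Theorem IV.1.** *Let $X$ be exchangeable, and let $V$ be positive with $j(V)=j$ and $k(V)=k$. Then*

$$\mathbb H(\pi_VX)\ge A_j-D_{k+1}. \tag{3}$$

*Equality holds for $V_{j,k}=\{v:\ v_1=\dots=v_{k+1},\ v_m=0\text{ for }m>j\}$.*

*Proof.* See Appendix A.

For $B$ blocks, call a pair of integers $(J,K)$ *admissible* if $0\le J\le BM$ and $0\le K\le J-\lceil J/M\rceil$. Define

$$\Phi_P(J,K)=\Big\lfloor\frac JM\Big\rfloor A_M+A_{J\bmod M}-\Big\lfloor\frac K{M-1}\Big\rfloor D_M-D_{1+(K\bmod(M-1))}. \tag{4}$$

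This function is continuous and concave in $P$.

**Corollary IV.1.** *Let $V_1,\dots,V_B$ be positive, with $J=\sum_bj(V_b)$ and $K=\sum_bk(V_b)$. Then $(J,K)$ is admissible, and every exchangeable $P$ satisfies*

$$\sum_b\mathbb H(\pi_{V_b}X)\ge\Phi_P(J,K).$$

*For every admissible pair, some tuple of spaces $V_{j,k}$ with these totals gives equality for all exchangeable $P$. Moreover, $\Phi_P$ is nonincreasing in $K$.*

*Proof.* See Appendix A.

Two input laws play a special role. One is the uniform law $P_{\rm unif}$. The other is the Pólya urn law $P_{\rm urn}$, which draws a type uniformly and then draws a uniform word of that type. The number of types of length $j$ is $2^{\lambda_j}$, where

$$\lambda_j=\log_2\binom{j+Q-1}{j}.$$

Put $\Lambda(J)=\lfloor J/M\rfloor\lambda_M+\lambda_{J\bmod M}$. Appendix A shows that, for every exchangeable $P$ and every admissible pair,

$$\Phi_P(J,0)\le J\log_2Q,\qquad \Phi_{P_{\rm unif}}(J,K)\ge(J-K)\log_2Q, \tag{5}$$

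$$\Phi_P\big(J,J-\lceil J/M\rceil\big)\le\Lambda(J),\qquad \Phi_{P_{\rm urn}}(J,K)\ge\Lambda(J). \tag{6}$$

Finally, for $0\le K\le B(M-1)$, write $K=u(M-1)+k$ with $0\le k<M-1$, and define

$$G(K)=B\log_2\sum_{x\in[Q]^M}2^{-(u\,g_M(x)+g_{k+1}(x))/B}. \tag{7}$$

Then $G(0)=BM\log_2Q$ and $G(B(M-1))=B\lambda_M$.

## V. Outage Probability Analysis with CSIR

For $0<R\le\lambda_M$, let $J^*=\max\{J:\Lambda(J)<BR\}$. Note that $J^*\le BM-1$.

**Theorem V.1.** *Let $0<R<M\log_2Q$. Then $P_{\rm out}$ and $P_e^*$ have the same SNR exponent, which is given as follows.*

*(a) For lognormal type and $R\le\lambda_M$,*

$$d_{(\log\mathsf{snr})^2}=\frac N{8\sigma^2}\,(BM-J^*).$$

*(b) For lognormal type and $R>\lambda_M$,*

$$d_{\log\mathsf{snr}}=\frac N2\,\min\{K:\ G(K)<BR\}.$$

*(c) For power type with $a\le1$, which includes exponential scintillation,*

$$d_{\log\mathsf{snr}}=\frac{Na}2\,\big(1+\lfloor B(M-R_c)\rfloor\big).$$

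*(d) For power type with $a>1$,*

$$d_{\log\mathsf{snr}}=\frac N2\,\max_P\ \min\big\{a(BM-J)+K:\ \Phi_P(J,K)<BR\big\},$$

*where $P$ ranges over exchangeable laws and $(J,K)$ over admissible pairs.*

*The law $P_{\rm urn}$ is optimal in (a), and $P_{\rm unif}$ is optimal in (c).*

*Proof.* See Appendix B.

The theorem includes the rates at which the exponent jumps. At those rates our codes may have a length that grows with the SNR. At all other rates, one code suffices.

**Proposition V.1.** *Suppose that the exponent and its scale are the same at $R$ and at some $R'>R$. This holds for all but finitely many $R$. Then a single finite code of rate $R$, independent of the SNR, attains the exponent of Theorem V.1.*

*Proof.* See Appendix C.

The next two results show that the improvement over (1) does not require a different combiner.

**Corollary V.1.** *With EGC, Theorem V.1 and Proposition V.1 hold with $(N,a,\sigma^2)$ replaced by $(1,Na,\sigma^2/N)$. In particular, EGC loses nothing in case (a).*

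**Corollary V.2.** *Let $0<R_c<1$. With or without EGC, the law $P_{\rm urn}$ attains an exponent of at least $\gamma(BM-J^*)$. This quantity is never smaller than (1), and it is strictly larger exactly when*

$$(\lceil BR_c\rceil-1)\lambda_M\ge BR.$$

*The last condition holds if $M\ge3$ and $BR_c>1$, and also if $M=2$ and $BR_c>2$.*

*Proof.* See Appendix D.

For example, take $M=B=4$, $Q=2$ and $R=0.9$. Repetition gives $4\gamma$. The optimum is $11\gamma$ for lognormal scintillation, and $13\gamma$ for exponential scintillation with the unrestricted receiver.

Case (c) has the form of the radio Singleton bound [8], [9], because a tie is then no more likely than a fade on the exponential scale. In the other cases ties are more likely than fades, and the answer changes. For lognormal scintillation, no input can withstand all ties above the rate $\lambda_M$, so the decay there is only polynomial.

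The jump rates in (d) are the values of concave programs. The exponent exceeds $N\kappa/2$ exactly when

$$BR\le\max_P\ \min_{a(BM-J)+K\le\kappa}\Phi_P(J,K). \tag{8}$$

The variables are the probabilities of the $\binom{M+Q-1}{M}$ types.

Table I treats a single block with $M=3$ and $Q=2$. Its breakpoints are $\log_23$, $1+h_2(2/5)$ and $G(1)=\log_2(2+6\cdot2^{-2/3})$, together with $1$ and $2$. Here $h_2$ is the binary entropy function.

**Table I.** Optimal exponent divided by $N$, for $B=1$, $M=3$, $Q=2$. Starred entries refer to the $(\log\mathsf{snr})^2$ scale. Repetition is confined to the first row.

| Rate $R$ | lognormal | exponential | gamma-gamma, $\alpha=2$, $\beta=3$ |
|---|---|---|---|
| $(0,\,1]$ | $3/(8\sigma^2)^{\,*}$ | $3/2$ | $3$ |
| $(1,\,1.585]$ | $2/(8\sigma^2)^{\,*}$ | $1$ | $2$ |
| $(1.585,\,1.971]$ | $1/(8\sigma^2)^{\,*}$ | $1$ | $3/2$ |
| $(1.971,\,2]$ | $1/(8\sigma^2)^{\,*}$ | $1$ | $1$ |
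| $(2,\,2.531]$ | $1$ | $1/2$ | $1$ |
| $(2.531,\,3)$ | $1/2$ | $1/2$ | $1/2$ |

The breakpoint $1.971$ is (8) with $\kappa=2$. By concavity we may take $P$ symmetric in the two slots. If $p$ is the probability of a nonconstant word, then

$$\Phi_P(3,2)=1+h_2(p),\qquad \Phi_P(2,0)=1+h_2(2p/3).$$

Their minimum is largest at $p=3/5$. The optimal input thus lies strictly between the urn law ($p=1/2$) and the uniform law ($p=3/4$).

## VI. Conclusion

We have found the optimal SNR exponent of the Gaussian MIMO FSO channel with PPM at every rate, with or without equal gain combining. The converse holds for every code length, and a fixed finite code attains the exponent at all but finitely many rates. The model retains the independent gains and equal pulse powers of [1]. Correlated scintillation and SNR-dependent power allocation among the lasers are not covered.

## Appendix A: Proofs of Theorem IV.1 and Corollary IV.1

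### A. Two convexity facts

The increments $A_j-A_{j-1}=\mathbb H(X_j\mid X_1,\dots,X_{j-1})$ are nonnegative and nonincreasing. Hence $A_j$ is nondecreasing and concave in $j$.

Given $T_s$ and any later coordinates, $(X_1,\dots,X_s)$ is uniform on its type class. The chain rule therefore gives

$$D_{s+1}-D_s=\mathbb H(X_{s+1}\mid T_{s+1})=\mathbb H(X_1\mid T_{s+1}).$$

Since $T_{s+1}$ is a function of $(T_s,X_{s+1})$, we also have

$$\mathbb H(X_1\mid T_{s+1})\ge\mathbb H(X_1\mid T_s,X_{s+1})=\mathbb H(X_1\mid T_s).$$

So $k\mapsto D_{k+1}$ is convex, vanishes at $0$, and has increments in $[0,\log_2Q]$. In particular it is superadditive. (A binary version of this monotonicity, for sampling without replacement, appears in [11].)

### B. Proof of Theorem IV.1

The case $V=\{0\}$ is trivial. We induct on $r=\dim V\ge1$, for all word lengths and all exchangeable laws at once.

Choose a nonzero nonnegative $v\in V$ with minimal support $S$, and let $s=|S|$. The word $X_S$ can be generated as follows. Draw its type $T=(t_1,\dots,t_Q)$. Independently, draw a uniform ordering $\rho(1),\dots,\rho(s)$ of $S$. Assign slot $1$ to the first $t_1$ lasers in this ordering, slot $2$ to the next $t_2$, and so on.

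The first $q$ entries of $v^{\mathsf T}\mathbf E(X)$ then sum to

$$v_{\rho(1)}+\dots+v_{\rho(t_1+\dots+t_q)}.$$

This sum increases strictly with its number of terms. Given $\rho$, the vector $v^{\mathsf T}\mathbf E(X)$ therefore determines $T$, and

$$\mathbb H(v^{\mathsf T}\mathbf E(X))\ge\mathbb H(v^{\mathsf T}\mathbf E(X)\mid\rho)=\mathbb H(T)=A_s-D_s. \tag{9}$$

If $r=1$, then $s=j=k+1$, and (9) is the claim.

Let $r\ge2$. Every $w\in V$ supported in $S$ is a multiple of $v$. Otherwise, with $\tau=\max_{m\in S}w_m/v_m$, the vector $\tau v-w$ would be nonzero and nonnegative with smaller support.

The projection $V'$ of $V$ onto the coordinates outside $S$ therefore has dimension $r-1$. It is positive, with $j(V')=j-s$ and $k(V')=k-s+1$. The vector $v^{\mathsf T}\mathbf E(X)$ is a function of $\pi_VX$, and it is also a function of $X_S$. Hence

$$\mathbb H(\pi_VX)\ge\mathbb H(v^{\mathsf T}\mathbf E(X))+\mathbb H(\pi_VX\mid X_S)\ge A_s-D_s+\mathbb H(\pi_{V'}X_{S^c}\mid X_S).$$

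Conditionally on each value of $X_S$, the word $X_{S^c}$ is exchangeable, so the induction hypothesis applies. Average it over $X_S$. The joint entropy of $j-s$ coordinates averages to $A_j-A_s$. The $D$ term is linear in the law, so it averages to $D_{k-s+2}$. By superadditivity,

$$\mathbb H(\pi_VX)\ge A_j-D_s-D_{k-s+2}\ge A_j-D_{k+1}.$$

For $V=V_{j,k}$, knowing $\pi_VX$ is equivalent to knowing $(T_{k+1},X_{k+2},\dots,X_j)$. Given these, $(X_1,\dots,X_{k+1})$ is uniform on its type class. This gives equality in (3). ∎

### C. Proof of Corollary IV.1 and of (5), (6)

At least $\lceil J/M\rceil$ of the spaces $V_b$ are nonzero, and each of these has $k(V_b)\le j(V_b)-1$. Thus $(J,K)$ is admissible.

Now sum (3) over the blocks. By concavity, $\sum_bA_{j_b}$ with $0\le j_b\le M$ is smallest when $J$ is packed into as few blocks as possible, with all but one of them full. By convexity, $\sum_bD_{k_b+1}$ with $0\le k_b\le M-1$ is largest when $K$ is packed in the same way. These two packings give (4).

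They can be realised together. Take $(j_b)=(M,\dots,M,J\bmod M,0,\dots,0)$ and fill the $k_b$ from the left, each up to $\max(j_b-1,0)$. The total capacity is $J-\lceil J/M\rceil$. The spaces $V_{j_b,k_b}$ then give equality.

The increments of $D_s$ lie in $[0,\log_2Q]$. This gives monotonicity in $K$. It also gives (5), because $A_j\le j\log_2Q$ with equality for $P_{\rm unif}$.

For (6), substitution in (4) yields

$$\Phi_P\big(J,J-\lceil J/M\rceil\big)=\lfloor J/M\rfloor\,\mathbb H(T_M)+\mathbb H(T_{J\bmod M})\le\Lambda(J).$$

The urn law gives a word of type $(t_q)$ the probability $(Q-1)!\prod_qt_q!/(M+Q-1)!$. Summing out the last coordinate gives the same formula with $M-1$ in place of $M$. So every $T_j$ is uniform under $P_{\rm urn}$, and the inequality above becomes an equality. Monotonicity in $K$ completes the proof of (6). ∎

## Appendix B: Proof of Theorem V.1

For a nonempty set $\mathcal S$ of admissible pairs, define

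$$\theta(\mathcal S)=\frac1B\max_P\ \min_{(J,K)\in\mathcal S}\Phi_P(J,K).$$

The maximum is over exchangeable laws and is attained by compactness. The positive constants $c,C,\eta$ below do not depend on the SNR, and $c,C$ may change from line to line. Matrix norms are Frobenius norms.

### A. Converse

**Lemma B.1.** *Let $R>\theta(\mathcal S)$ and $t=\mathsf{snr}^{-1/2}\le1$. Then both $P_{\rm out}$ and $P_e^*$ are at least*

$$c\min_{(J,K)\in\mathcal S}F(\eta t)^{N(BM-J)}\,t^{NK}. \tag{10}$$

*Proof.* Write $\theta=\theta(\mathcal S)$, and take arbitrary laws $P_1,\dots,P_B$. Let $\bar P$ be their average over blocks and over laser permutations. It is exchangeable, so $\Phi_{\bar P}(J,K)\le B\theta$ for some $(J,K)\in\mathcal S$.

Take the tuple of spaces that gives equality for this pair in Corollary IV.1. Rearrange it by a random permutation of the blocks and a random permutation of the lasers. By concavity of entropy, the expected value of $\sum_b\mathbb H_{P_b}(\pi_{V_b}X)$ is at most $\Phi_{\bar P}(J,K)$. So some rearrangement $(V_b)$ satisfies

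$$\sum_b\mathbb H_{P_b}(\pi_{V_b}X)\le B\theta.$$

Let $\mathcal E$ be the event that, in every row of every $\mathbf H_b$, the following two conditions hold:

* the entries that vanish on $V_b$ are at most $\eta t$;
* the entries that are tied on $V_b$ differ pairwise by at most $\eta t$.

Cover a bounded interval of probability at least $1/2$ by at most $C/t$ intervals of length $\eta t$. By Hölder's inequality, $k+1$ independent gains fall in the same one of these with probability at least $ct^k$. Hence $\Pr(\mathcal E)$ is at least (10), with a constant independent of the laws $P_b$.

On $\mathcal E$ we can write $\mathbf H_b=\mathbf H_b'+\boldsymbol\Delta_b$. Here the rows of $\mathbf H'_b$ lie in $V_b$, and the entries of $\boldsymbol\Delta_b$ have modulus at most $\eta t$. Given $\pi_{V_b}X$, the matrix $\mathbf H'_b\mathbf E(X)$ is known. The remaining signal has energy $\mathsf{snr}\|\boldsymbol\Delta_b\mathbf E(X)\|^2\le NM^2\eta^2$. The Gaussian capacity bound gives

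$$I_{P_b}(\mathbf H_b)\le\mathbb H_{P_b}(\pi_{V_b}X)+NM^2\eta^2.$$

Choose $\eta$ so that $NM^2\eta^2=(R-\theta)/2$. On $\mathcal E$ we then have

$$\sum_bI_{P_b}(\mathbf H_b)\le B(R+\theta)/2<BR.$$

This proves the bound for $P_{\rm out}$.

Now take a code with $2^\mu$ messages, so that $\mu\ge\max(BLR,1)$. Let $P_b$ be the law of its block-$b$ input at a uniformly random time. For a channel realisation in $\mathcal E$, the information between message and output is at most

$$L\sum_bI_{P_b}(\mathbf H_b)\le BL(R+\theta)/2.$$

The equivocation is therefore at least $\mu(R-\theta)/(2R)$. By Fano's inequality, the conditional error probability $p$ satisfies $h_2(p)+p\ge(R-\theta)/(2R)$. So $p$ is bounded below by a positive constant, whatever the code and its length. ∎

### B. Achievability

For a nonnegative $N\times M$ matrix $\mathbf H$ and $\delta>0$, let $\mathcal R$ be the set of $w\in\{0,\pm1\}^M$ with $\|\mathbf Hw\|_\infty\le\delta$. Let $V(\mathbf H)$ be the span of the cone

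$$\mathcal C=\{v\ge0:\ v\perp\mathcal R\}.$$

This is a positive subspace, and it belongs to a finite family that does not depend on $\delta$. The use of cone duality in the next lemma is close to the cover theory of [5].

**Lemma B.2.** *(i) If $\pi_{V(\mathbf H)}x\ne\pi_{V(\mathbf H)}x'$, then $\|\mathbf H(\mathbf E(x)-\mathbf E(x'))\|>\delta$.*

*(ii) For each $V$,*

$$\Pr(V(\mathbf H_b)=V)\le C\big[F(C\delta)^{M-j(V)}\,W(C\delta)^{k(V)}\big]^N.$$

*Proof.* (i) If the norm is at most $\delta$, every column of $\mathbf E(x)-\mathbf E(x')$ lies in $\mathcal R$. It is then orthogonal to $V(\mathbf H)$.

(ii) Fix one of the finitely many sets $\mathcal R$ that produce $V$, and let $S$ be the support of $V$. Let $h\ge0$ be a row with $|h\cdot w|\le\delta$ for all $w\in\mathcal R$.

By Farkas' lemma, the dual cone of $\mathcal C$ is $\mathbb R_+^M+\operatorname{span}\mathcal R$. For $m\notin S$, the negative of the $m$th unit vector belongs to this dual cone. So some $w\in\operatorname{span}\mathcal R$ has $w\ge0$ and $w_m\ge1$. Hence $h_m\le h\cdot w\le C\delta$ for all $m\notin S$.

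The cone $\mathcal C$ contains a vector that is strictly positive on $S$. Therefore $V$ consists of all vectors supported in $S$ and orthogonal to $\mathcal R$. The restrictions $w_S$ of the vectors $w\in\mathcal R$ thus span a space of dimension $k(V)$. By the previous paragraph, they satisfy $|h_S\cdot w_S|\le C\delta$.

After row reduction, $k(V)$ of the coordinates in $S$ each lie within $C\delta$ of a linear function of the remaining coordinates in $S$. Conditioning on the latter bounds the probability for one row by $F(C\delta)^{M-j(V)}W(C\delta)^{k(V)}$. The $N$ rows are independent. ∎

**Lemma B.3.** *Let $0<R<M\log_2Q$ and $R\le\theta(\mathcal S)$. Fix $0<\epsilon<1/2$ and put $\delta=\mathsf{snr}^{-1/2+\epsilon}$. For large SNR, both $P_{\rm out}$ and $P_e^*$ are at most*

$$C\sum_{(J,K)\notin\mathcal S}F(C\delta)^{N(BM-J)}\,W(C\delta)^{NK}+Ce^{-c\,\mathsf{snr}^\epsilon}, \tag{11}$$

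*where the sum is over admissible pairs. The bound is achieved by every exchangeable $P$ that satisfies*

$$\Phi_P\ge BR\ \text{ on }\mathcal S\qquad\text{and}\qquad A_M>R. \tag{12}$$

*Proof.* We first show that a law satisfying (12) exists. If every pair in $\mathcal S$ has $K=0$, then $P_{\rm unif}$ works by (5).

Otherwise take a maximiser $P$ in the definition of $\theta(\mathcal S)$. A pair in $\mathcal S$ with $K\ge1$ gives $BR\le BA_M-D_2$. So (12) holds unless $D_2=0$ and $A_M=R$. In that case $P$ is supported on constant words. Then $R\le\log_2Q<\lambda_M$, and

$$\Phi_P(J,K)\le\lceil J/M\rceil\log_2Q\le\Lambda(J).$$

By (6), $P_{\rm urn}$ satisfies (12).

Now fix $P$ satisfying (12), and put $V_b=V(\mathbf H_b)$. We discard two events.

* The pair $\big(\sum_bj(V_b),\sum_bk(V_b)\big)$ is not in $\mathcal S$. By Lemma B.2(ii), the first term of (11) bounds the probability of this event.
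* For some $b$ and some nonzero $w\in\{0,\pm1\}^M$, the first row $h$ of $\mathbf H_b$ has $|h\cdot w|<e^{-\mathsf{snr}^\epsilon}$. This event has probability at most $B3^MW(e^{-\mathsf{snr}^\epsilon})$, which the second term of (11) bounds.

Fix a channel realisation outside both events, and let $U_b=\pi_{V_b}X$. Corollary IV.1 gives $\sum_b\mathbb H(U_b)\ge BR$.

By Lemma B.2(i), nearest-neighbour detection recovers $U_b$ with error probability at most $Q^Me^{-\mathsf{snr}^{2\epsilon}/8}$. Fano's inequality then yields

$$\sum_bI_P(\mathbf H_b)\ge\sum_b\mathbb H(U_b)+\sum_bI(X;\mathbf Y_b\mid U_b)-Ce^{-\mathsf{snr}^{2\epsilon}/16}. \tag{13}$$

Suppose first that every $\pi_{V_b}$ is injective on the support of $P$. Then the first sum on the right equals $BA_M$, which exceeds $BR$ by a fixed amount.

Suppose instead that, for some $b$, two words $x\ne x'$ in the support have the same image. Since the second event was discarded, their Gaussian output laws have means at distance at least $e^{-\mathsf{snr}^\epsilon}$. Their total variation distance is thus at least $ce^{-\mathsf{snr}^\epsilon}$. Apply Pinsker's inequality to compare each law with the output law conditioned on their common value of $U_b$. The triangle inequality then gives

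$$I(X;\mathbf Y_b\mid U_b)\ge ce^{-2\,\mathsf{snr}^\epsilon}.$$

For large SNR this exceeds the last term in (13).

In both cases $\sum_bI_P(\mathbf H_b)>BR$ once the SNR is large, uniformly over the realisations retained. So (11) bounds $\Pr(\sum_bI_P(\mathbf H_b)\le BR)$, and hence it bounds $P_{\rm out}$.

Finally, fix the SNR and draw random codes with i.i.d. inputs of law $P$. For each realisation with $\sum_bI_P(\mathbf H_b)>BR$, the ensemble error probability under maximum-likelihood decoding tends to zero as $L\to\infty$ [14]. By dominated convergence, $P_e^*\le\Pr(\sum_bI_P(\mathbf H_b)\le BR)$. ∎

In the rest of this appendix, each use of Lemma B.3 is followed by letting $\epsilon\downarrow0$. The second term of (11) is negligible on both scales.

### C. Lognormal case

*Part (a).* Apply Lemma B.1 to the single pair $(J^*,J^*-\lceil J^*/M\rceil)$. Its hypothesis holds by (6). We have

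$$\log F(\eta t)\sim-\frac{(\log\mathsf{snr})^2}{8\sigma^2},$$

and powers of $t$ are negligible on this scale. So the exponent is at most the stated value.

For the other direction, take $\mathcal S=\{(J,K):J>J^*\}$. The urn law satisfies (12), by (6) and because $A_M=\lambda_M+D_M>\lambda_M$. The sum in (11) is at most $CF(C\delta)^{N(BM-J^*)}$, which gives the matching bound.

*Part (b).* For $K=u(M-1)+k$ as in (7),

$$\Phi_P(BM,K)=B\,\mathbb H(X)-\mathbb E\big[u\,g_M(X)+g_{k+1}(X)\big].$$

By Gibbs' inequality, the right side has maximum $G(K)$ over all laws. It is attained at

$$P(x)\propto2^{-(u\,g_M(x)+g_{k+1}(x))/B},$$

which is exchangeable.

Let $K^*=\min\{K:G(K)<BR\}$. It exists and is at least $1$, since $\lambda_M<R<M\log_2Q$. Lemma B.1, applied to the single pair $(BM,K^*)$, gives the lower bound $c\,\mathsf{snr}^{-NK^*/2}$.

Next take $\mathcal S=\{(BM,K):K<K^*\}$. By monotonicity in $K$, we have $\theta(\mathcal S)=G(K^*-1)/B\ge R$. In (11), the terms with $J<BM$ decay faster than every power of the SNR. The other terms are $O(\delta^{NK^*})$. This proves (b).

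### D. Exponential and gamma-gamma cases

*Part (c).* Let $\nu=\lceil BR_c\rceil$, so that $1+\lfloor B(M-R_c)\rfloor=BM+1-\nu$. By (5), Lemma B.1 applies to the single pair $(\nu-1,0)$. It gives the lower bound $\mathsf{snr}^{-Na(BM+1-\nu)/2+o(1)}$.

Again by (5), $P_{\rm unif}$ satisfies (12) for $\mathcal S=\{(J,K):J-K\ge\nu\}$. Every other pair has $BM-J+K\ge BM+1-\nu$. Since $a\le1$, both $F(C\delta)$ and $W(C\delta)$ are at most $\delta^{a+o(1)}$. So (11) gives the matching upper bound.

*Part (d).* Put $\kappa(J,K)=a(BM-J)+K$, and let $\kappa^*$ be the max-min in the statement. The inner set always contains $(0,0)$. Only finitely many values of $\kappa$ occur, so the maximum is attained. Also $\kappa^*>0$, because $\Phi_{P_{\rm unif}}(BM,0)>BR$.

Every exchangeable $P$ has $\Phi_P<BR$ at some pair with $\kappa\le\kappa^*$. Since the maximum defining $\theta$ is attained, $\theta(\{\kappa\le\kappa^*\})<R$. Lemma B.1 gives the lower bound $\mathsf{snr}^{-N\kappa^*/2+o(1)}$.

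A law attaining $\kappa^*$ has $\Phi_P\ge BR$ at every pair with $\kappa<\kappa^*$. Thus $\theta(\{\kappa<\kappa^*\})\ge R$. Since $F(C\delta)=\delta^{a+o(1)}$ and $W(C\delta)\le\delta^{1+o(1)}$, Lemma B.3 gives the upper bound $\delta^{N\kappa^*+o(1)}$. ∎

## Appendix C: Proof of Proposition V.1

The exponent is monotone in $R$ and takes finitely many values. The hypothesis therefore fails at only finitely many rates.

Let $\mathcal S$ be the set used for achievability at rate $R'$ in Appendix B. Then $\theta(\mathcal S)\ge R'>R$. Let $\mathcal F$ be the finite set of tuples $(V_1,\dots,V_B)$ of possible values of $V(\mathbf H)$ whose pair $(J,K)$ lies in $\mathcal S$.

By Corollary IV.1 and continuity, there are $\xi>0$ and a law $P$ with rational probabilities such that

$$\sum_b\mathbb H_P(\pi_{V_b}X)\ge BR+\xi\qquad\text{for all }(V_b)\in\mathcal F.$$

Let $L$ be a multiple of the denominators of $P$. Consider the arrays whose $L$ inputs in each block have empirical law $P$. By the standard bounds on type classes [14], there are at least $(L+1)^{-BQ^M}2^{BL\mathbb H(X)}$ such arrays.

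Fix one array and one tuple in $\mathcal F$. The number of these arrays with the same images $\pi_{V_b}x_b[\ell]$, for all $b$ and $\ell$, is at most

$$2^{L\sum_b\mathbb H(X\mid\pi_{V_b}X)}\le2^{L(B\mathbb H(X)-BR-\xi)}.$$

Choose arrays greedily. After each choice, delete all arrays that share its images under some tuple in $\mathcal F$. This produces at least

$$|\mathcal F|^{-1}(L+1)^{-BQ^M}2^{L(BR+\xi)}$$

codewords. Fix $L$ large enough that this number exceeds $2^{BLR}$.

Whenever $(V(\mathbf H_b))_b\in\mathcal F$, Lemma B.2(i) shows that the noiseless outputs of distinct codewords are more than $\delta\sqrt{\mathsf{snr}}=\mathsf{snr}^\epsilon$ apart. The conditional error probability is then at most $Ce^{-\mathsf{snr}^{2\epsilon}/8}$. Lemma B.2(ii) bounds the probability of all other realisations.

The code therefore satisfies (11) for every $\epsilon\in(0,1/2)$. It attains the exponent at $R'$, which equals the exponent at $R$. ∎

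## Appendix D: Proofs of Corollaries V.1 and V.2

Up to a constant factor, EGC turns (2) into a one-aperture channel whose gains are independent sums of $N$ copies of $\tilde H$. The distribution function $F_N$ of such a sum satisfies

$$F(t/N)^N\le F_N(t)\le F(t)^N.$$

Convolution preserves boundedness of a density. So lognormal type with parameter $\sigma^2$ becomes lognormal type with parameter $\sigma^2/N$.

For power type, suppose that two densities satisfy $f_i\le C+\phi_i$, where $\phi_i(h)=Ch^{a_i-1}\mathbf 1\{h\le1\}$ and $a_i>0$. Then $f_1*f_2\le C'+\phi_1*\phi_2$. By the beta integral,

$$(\phi_1*\phi_2)(h)\le C''h^{a_1+a_2-1}\mathbf 1\{h\le2\}.$$

By induction, the sum is of power type with index $Na$. This proves Corollary V.1.

For Corollary V.2, apply Lemma B.3 with $P_{\rm urn}$ and $\mathcal S=\{(J,K):J>J^*\}$, using $W\le1$. For both types of scintillation this gives an exponent of at least $\gamma(BM-J^*)$. The substitution in Corollary V.1 leaves $\gamma$ unchanged.

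With $\nu=\lceil BR_c\rceil$, the exponent (1) equals $\gamma(BM-M(\nu-1))$. The function $\Lambda$ is increasing, and

$$\Lambda(M(\nu-1)+1)=(\nu-1)\lambda_M+\log_2Q\ge\nu\log_2Q\ge BR.$$

Hence $J^*\le M(\nu-1)$. The inequality is strict exactly when $\Lambda(M(\nu-1))=(\nu-1)\lambda_M\ge BR$.

Finally, $\lambda_2\ge\frac32\log_2Q$ because $Q+1\ge2\sqrt Q$. Also $\lambda_3\ge2\log_2Q$ because $(Q+1)(Q+2)\ge6Q$. Therefore $(\nu-1)\lambda_M\ge\nu\log_2Q\ge BR$ when $M\ge3$ and $\nu\ge2$, and when $M=2$ and $\nu\ge3$. ∎

## References

[1] N. Letzepis and A. Guillén i Fàbregas, "Outage probability of the Gaussian MIMO free-space optical channel with PPM," arXiv:0804.0050, 2008; *IEEE Trans. Commun.*, vol. 57, 2009.

[2] N. Letzepis and A. Guillén i Fàbregas, "Outage probability of the free-space optical channel with doubly stochastic scintillation," *IEEE Trans. Commun.*, vol. 57, 2009.

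[3] Y. Sapenov, A. Chaaban, Z. Rezki, M. Abdallah, K. Qaraqe and M.-S. Alouini, "Diversity order results for MIMO optical wireless communications," *IEEE Wireless Commun. Lett.*, vol. 7, no. 1, pp. 74–77, 2018.

[4] Y.-Y. Zhang, H.-Y. Yu, J.-K. Zhang, Y.-J. Zhu, J.-L. Wang and T. Wang, "Space codes for MIMO optical wireless communications: Error performance criterion and code construction," arXiv:1509.07470, 2015.

[5] Y.-Y. Zhang, H.-Y. Yu, J.-K. Zhang and J.-L. Wang, "Reliable MIMO optical wireless communications through super-rectangular cover," arXiv:1607.04206, 2016.

[6] A. Jaiswal and M. R. Bhatnagar, "Free-space optical communication: A diversity-multiplexing tradeoff perspective," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[7] S. Yang, L. Li, H. Tang and J. Wang, "Tradeoff between diversity and multiplexing gains in block fading optical wireless channels," arXiv:2112.04968, 2021.

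[8] H.-F. Lu and P. V. Kumar, "A unified construction of space-time codes with optimal rate-diversity tradeoff," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[9] K. D. Nguyen, L. K. Rasmussen, A. Guillén i Fàbregas and N. Letzepis, "MIMO ARQ with multi-bit feedback: Outage analysis," arXiv:1006.1162, 2010.

[10] D. Lubell, "A short proof of Sperner's lemma," *J. Combin. Theory*, vol. 1, p. 299, 1966.

[11] J. Ai, O. Kuželka and C. Pelekis, "An entropic analogue of the MMS conjecture," arXiv:2606.30486, 2026.

[12] M. Madiman, L. Wang and J. O. Woo, "Majorization and Rényi entropy inequalities via Sperner theory," *Discrete Math.*, vol. 342, pp. 2911–2923, 2019.

[13] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*. Dover, 1972.

[14] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
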